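# The Coré–Geller convolution theorem by scaling and differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a homogeneous group, consider the distributions whose Euclidean Fourier transforms are anisotropic symbols. Coré and Geller showed that this class is closed under group convolution and that the orders add. We give a short, self-contained proof for all homogeneous groups and all real orders. For positive orders, one rescales and cuts each kernel into two pieces. All other orders follow because invariant vector fields raise the order of either factor separately. The proof uses no dyadic decomposition, almost orthogonality or symbolic calculus.

## 1. Introduction

Let $G$ be a homogeneous group, identified with $\mathbb R^n$ by exponential coordinates. The group law is polynomial, the identity is $0$, Lebesgue measure is bi-invariant, and the dilations
$$\delta_r x=(r^{d_1}x_1,\dots,r^{d_n}x_n),\qquad r>0,$$
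are automorphisms. The weights $1=d_1\le\dots\le d_n$ are real numbers. Put
$$Q=\sum_i d_i,\qquad [\alpha]=\sum_i d_i\alpha_i,\qquad |x|=\max_i|x_i|^{1/d_i}.$$
Every homogeneous norm is comparable to $|x|$. We write $\|x\|$ for the Euclidean norm. Convolution is that of the group, while the Fourier transform is Euclidean:
$$(f*g)(x)=\int f(y)\,g(y^{-1}x)\,dy,\qquad \hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx .$$

For $m\in\mathbb R$, let $M^m$ be the Fréchet space of functions $a\in C^\infty(\mathbb R^n)$ such that
$$|\partial^\alpha a(\xi)|\le C_\alpha(1+|\xi|)^{m-[\alpha]}\qquad\text{for every }\alpha .$$
Let $K^m=\{u\in\mathcal S':\hat u\in M^m\}$, with the topology of $M^m$. This is the space $\check{\mathcal M}^m(G)$ of [CG]; the normalization of the Fourier transform does not affect it. Lemma 1 below shows that $K^m\subset\mathcal E'+\mathcal S$, so these distributions can be convolved.

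**Theorem.** *For every homogeneous group and all $s,t\in\mathbb R$,*
$$K^s*K^t\subset K^{s+t},$$
*and convolution $K^s\times K^t\to K^{s+t}$ is continuous.*

### Previous results

The inclusion is the main theorem of Coré and Geller [CG, §4], who prove continuity in their §5. They report an earlier treatment of the Heisenberg group by Coré. I know of two approaches to the full statement.

1. **Dyadic decomposition.** Coré and Geller characterize $K^m$ by series of dilated Schwartz functions with vanishing moments. They write such functions as sums of high-order derivatives and prove an almost-orthogonality estimate adapted from Frazier and Jawerth. They then regroup a double series and justify its convergence. Nagel, Ricci, Stein and Wainger [NRSW] also use dyadic decompositions in their composition theorem for kernels controlled by several norms.

2. **The Melin calculus.** Melin [Mel] constructed a symbolic calculus on stratified groups. Głowacki [G1] simplified it and extended it to all homogeneous groups. It treats larger symbol classes, defined by Hörmander-type metrics and weights. The Theorem is a special case, as recorded in [G2, §1].

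For *exactly homogeneous* kernels there is a more elementary cutoff argument, which belongs to the classical theory of Knapp–Stein [KS] and Folland [F]. It needs a restriction on the orders so that the convolution converges at infinity. Głowacki [G3] studies generalizations of homogeneous kernels and their convolutions, also under restrictions on the orders.

### What is new

The contribution is the proof, not the statement. We show that the elementary cutoff argument suffices for the whole Theorem. Let $X_i$ and $Y_i$ be the left- and right-invariant vector fields equal to $\partial_i$ at $0$. Then
$$X_i(u*v)=u*X_iv,\qquad Y_i(u*v)=(Y_iu)*v. \tag{1}$$
Either family of fields alone detects membership in $K^m$ (Lemma 4). We may therefore raise $s$ and $t$ independently until both are positive. At positive orders the rescaled kernels have tails bounded in $L^1$, and the cutoff argument applies with bounded families in place of homogeneous distributions. To my knowledge, the Theorem has not been proved in this way before.

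Beyond the basic facts in §2, the analysis consists of one integration by parts and the inequality $\|f*g\|_\infty\le\|f\|_1\|g\|_\infty$. No infinite series occurs in the proof.

I claim no novelty for the tools in §3. Distributions with bounded rescalings are called weakly homogeneous by Meyer [Mey]. The condition is a form of the bump-function cancellation condition for singular integrals, and Lemma 2 is a form of the familiar correspondence between such kernels and multipliers; see [S], [NRS] and [G3]. Both lemmas of §3 are proved here.

## 2. Basic facts

**Distributions.** A family is bounded in $C^\infty$ if each derivative is uniformly bounded on each compact set. A family is bounded in $\mathcal E'$ if its members satisfy
$$|\langle f,\varphi\rangle|\le C\|\varphi\|_{C^N(B)}$$
with the same $C$, $N$ and closed ball $B$. Multiplication by a fixed test function takes bounded subsets of $\mathcal D'$ to bounded subsets of $\mathcal E'$.

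For $f,h\in\mathcal E'$ and $g\in C^\infty$ we have
$$(f*g)(x)=\langle f(y),g(y^{-1}x)\rangle,\qquad (g*f)(x)=\langle f(y),g(xy^{-1})\rangle,$$
$$\langle f*h,\varphi\rangle=\langle f(x)\otimes h(y),\varphi(xy)\rangle,\qquad \hat f(\xi)=\langle f(x),e^{-ix\cdot\xi}\rangle .$$
These formulas, differentiated under the pairing, give the following.

**(A)** *Let $f,h$ range over bounded subsets of $\mathcal E'$, and $g$ over a bounded subset of $C^\infty$. Then $f*g$, $g*f$ and $\hat f$ are bounded in $C^\infty$. Also $f*h$ is bounded in $\mathcal E'$ and is supported in $(\operatorname{supp}f)(\operatorname{supp}h)$.*

Since the group law is polynomial, convolution on either side with an element of $\mathcal E'$ or $\mathcal S$ acts continuously on $\mathcal S$. Thus
$$\mathcal A=\mathcal E'+\mathcal S$$
is a convolution algebra with $\mathcal S$ as a two-sided ideal. The identities (1) hold in $\mathcal A$, and every element of $\mathcal A$ has a smooth Fourier transform.

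**Vector fields** (see [FS, Chapter 1]). We have
$$X_i=\sum_k p_{ik}\,\partial_k,\qquad \partial_i=\sum_k q_{ik}\,X_k, \tag{2}$$
where $p_{ik}$ and $q_{ik}$ are linear combinations, possibly zero, of monomials $x^\beta$ with $[\beta]=d_k-d_i$. Indeed, $p_{ik}(x)=\partial_{y_i}(xy)_k|_{y=0}$ has this homogeneity. The matrix $(p_{ik})$ equals the identity at $0$, so it is triangular with ones on the diagonal, and its inverse has the same form. Formulas of the same kind hold for the $Y_i$.

**Symbols.** Directly from the definition,
$$\partial_k M^m\subset M^{m-d_k},\qquad x^\beta M^m\subset M^{m+[\beta]}, \tag{3}$$
and these maps are continuous. Taking Fourier transforms gives
$$\partial_k K^m\subset K^{m+d_k},\qquad x^\beta K^m\subset K^{m-[\beta]}. \tag{4}$$
Finally, $M^m$ embeds continuously in $L^1$ for $m<-Q$, because $\{|x|\le R\}$ has measure $2^nR^Q$.

Fix, once and for all, $\chi\in C_c^\infty$ equal to $1$ near $0$, with support so small that
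$$(\operatorname{supp}\chi)(\operatorname{supp}\chi)\subset\{|x|<1\}. \tag{5}$$

## 3. Scaling and the Fourier transform

Both lemmas in this section hold equally for the inverse Fourier transform, which differs from the Fourier transform by a reflection and a constant.

**Lemma 1.** *The map $a\mapsto\hat a$ is continuous from $M^m$ to $C^\infty(\mathbb R^n\setminus\{0\})$, and $a\mapsto(1-\chi)\hat a$ is continuous from $M^m$ to $\mathcal S$. In particular, $K^m\subset\mathcal A$.*

*Proof.* Let $\Delta$ be the Euclidean Laplacian. Since all $d_i\ge1$, (3) gives
$$\Delta^N(\xi^\alpha a)\in M^{m+[\alpha]-2N}\subset L^1\qquad\text{whenever }2N>m+[\alpha]+Q.$$
Its Fourier transform is a nonzero constant times $\|x\|^{2N}\partial^\alpha\hat a$. So for every $\alpha$ and all large $N$, the distribution $\|x\|^{2N}\partial^\alpha\hat a$ is a continuous function, bounded by a continuous seminorm of $a$. The assertions follow. ∎

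**Definition.** For $\lambda\in\mathbb R$, the *rescalings of degree $\lambda$* of a distribution $f$ are
$$f_r=r^{-\lambda}f\circ\delta_r,\qquad r>0.$$
We write $f\in H^\lambda$ if

- **(H1)** the family $\{f_r\}_{r>0}$ is bounded in $\mathcal D'(\mathbb R^n)$;
- **(H2)** $f$ is smooth off $0$, and $|\partial^\alpha f(x)|\le C_\alpha|x|^{\lambda-[\alpha]}$ for all $\alpha$ and all $x\ne0$.

The identity $\partial^\alpha f_r=r^{[\alpha]-\lambda}(\partial^\alpha f)\circ\delta_r$ shows that (H2) is equivalent to

- **(H2′)** each $f_r$ is smooth near $\{|x|=1\}$, and each derivative of $f_r$ is bounded on that set uniformly in $r$.

It also shows that if $f$ satisfies (H2), then every $f_r$ does, with the same constants. On the support of $1-\chi$, the quantities $|x|$ and $1+|x|$ are comparable. So for $f\in H^\lambda$ we have $f_r=f_r^0+f_r^\infty$, where, as $r$ ranges over $(0,\infty)$,
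$$f_r^0:=\chi f_r\ \text{ is bounded in }\mathcal E',\qquad f_r^\infty:=(1-\chi)f_r\ \text{ is bounded in }M^\lambda. \tag{6}$$

**Lemma 2.** *If $f\in H^\lambda$, then $f$ is tempered and $\hat f\in H^{-Q-\lambda}$.*

*Proof.* By (6), the $f_r$ are bounded in $\mathcal S'$. Hence so are
$$\widehat{f_r}=r^{-Q-\lambda}\,\hat f\circ\delta_{1/r}.$$
These are exactly the rescalings of $\hat f$ of degree $-Q-\lambda$, which proves (H1). The Fourier transforms of the $f_r^0$ are bounded in $C^\infty(\mathbb R^n)$ by (A). Those of the $f_r^\infty$ are bounded in $C^\infty(\mathbb R^n\setminus\{0\})$ by Lemma 1. This proves (H2′). ∎

## 4. Positive orders

**Proposition 3.** *If $s,t>0$, then $K^s*K^t\subset K^{s+t}$.*

*Proof.* Let $u\in K^s$ and $v\in K^t$. Multiplying $\hat u$ and $\hat v$ by $1-\chi$ changes $u$, $v$ and $u*v$ only by Schwartz functions. So we may assume that $\hat u$ and $\hat v$ vanish near $0$.

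Then $\hat u$ satisfies (H2) with $\lambda=s$. It also satisfies (H1), since all its rescalings are functions dominated by $C|\xi|^s$. The same applies to $\hat v$ with $\lambda=t$. By Lemma 2,
$$u\in H^{-Q-s},\qquad v\in H^{-Q-t}.$$

We claim that $w=u*v$ belongs to $H^{-Q-s-t}$. Rescale $u$, $v$, $w$ with degrees $-Q-s$, $-Q-t$, $-Q-s-t$ respectively. Since $\delta_r$ is an automorphism with Jacobian $r^Q$,
$$w_r=u_r*v_r=u_r^0*v_r^0+u_r^0*v_r^\infty+u_r^\infty*v_r^0+u_r^\infty*v_r^\infty .$$
This is an identity in $\mathcal A$, because for each fixed $r$ the functions $u_r^\infty$ and $v_r^\infty$ are Schwartz by Lemma 1. We use (6) to bound the four terms uniformly in $r$.

- The first term is bounded in $\mathcal E'$ and vanishes near $\{|x|=1\}$, by (A) and (5).

- The second and third terms are bounded in $C^\infty(\mathbb R^n)$, by (A).

- For the fourth, let $D$ be any product of the $X_i$, possibly empty. By (1),
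$$\|D(u_r^\infty*v_r^\infty)\|_\infty\le\|u_r^\infty\|_1\,\|Dv_r^\infty\|_\infty\le C_D .$$
Here $u_r^\infty$ is bounded in $M^{-Q-s}\subset L^1$. Also $Dv_r^\infty$ is bounded in $M^{-Q-t}\subset L^\infty$, because $X_i$ maps $M^\lambda$ continuously to $M^{\lambda-d_i}$ by (2) and (3). By (2), each $\partial^\alpha$ is a combination of such products $D$ with polynomial coefficients. So this term too is bounded in $C^\infty(\mathbb R^n)$.

Thus $w$ satisfies (H1) and (H2′), which proves the claim.

By Lemma 2, $\hat w\in H^{s+t}$. This gives the estimates defining $M^{s+t}$ for $|\xi|\ge1$. They hold for $|\xi|\le1$ because $w\in\mathcal A$, so that $\hat w$ is smooth. ∎

## 5. All orders

**Lemma 4.** *Let $w\in\mathcal A$ and $m\in\mathbb R$. Then $w\in K^m$ if and only if $X_iw\in K^{m+d_i}$ for all $i$. The same holds with $Y_i$ in place of $X_i$.*

*Proof.* Necessity follows from (2) and (4). Conversely, suppose that $X_kw\in K^{m+d_k}$ for all $k$. Then (2) and (4) give
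$$\partial_iw=\sum_k q_{ik}X_kw\in K^{m+d_i},$$
that is, $b_i:=\xi_i\hat w\in M^{m+d_i}$ for all $i$.

Given a point $\xi$ with $|\xi|\ge1$, choose $i$ with $|\xi_i|=|\xi|^{d_i}$. Near this point $\hat w=\xi_i^{-1}b_i$, and at this point
$$|\partial^\beta(\xi_i^{-1})|\le C_\beta|\xi|^{-d_i-[\beta]}.$$
Leibniz's rule gives $|\partial^\alpha\hat w(\xi)|\le C_\alpha|\xi|^{m-[\alpha]}$, with $C_\alpha$ independent of $\xi$. The estimates for $|\xi|\le1$ hold because $\hat w$ is smooth. The proof for the $Y_i$ is identical. ∎

**Proof of the Theorem.** For integers $k,l\ge0$, let $P(k,l)$ be the statement that $K^s*K^t\subset K^{s+t}$ for all $s>-k$ and $t>-l$. Proposition 3 is $P(0,0)$.

Assume $P(k,l)$. Let $u\in K^s$ and $v\in K^t$, with $s>-k$ and $t>-l-1$. By Lemma 4, $X_iv\in K^{t+d_i}$, and $t+d_i>-l$. Hence
$$X_i(u*v)=u*X_iv\in K^{s+t+d_i}\qquad\text{for all }i.$$
Since $u*v\in\mathcal A$, Lemma 4 gives $u*v\in K^{s+t}$. This proves $P(k,l+1)$. The identity $Y_i(u*v)=(Y_iu)*v$ gives $P(k+1,l)$ in the same way. By induction, the inclusion holds for all real $s$ and $t$.

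Continuity follows from the closed graph theorem, as in [CG]. Fix $v\in K^t$ and let $u_j\to0$ in $K^s$. Then $\chi u_j\to0$ in $\mathcal E'$, and $(1-\chi)u_j\to0$ in $\mathcal S$ by Lemma 1. So $u_j*v\to0$ in $\mathcal D'$. The linear map $u\mapsto u*v$ from $K^s$ to $K^{s+t}$ therefore has a closed graph and is continuous. The same holds in the other variable. A separately continuous bilinear map of Fréchet spaces is jointly continuous. ∎

## 6. Complement: the pseudodifferential calculus

Coré and Geller obtain products and adjoints of variable-coefficient operators by applying a general theorem of Taylor [T]; see [CG, §5]. The Theorem above is the only hypothesis that involves the group law. For completeness, here are the standard verifications of the others. They play no part in the proof above.

The spaces $M^m$ are nested and closed under complex conjugation, and $\partial^\alpha M^m\subset M^{m-[\alpha]}$. With $\rho=1/d_n$, we have
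$$c(1+\|\xi\|)^{\rho}\le1+|\xi|\le C(1+\|\xi\|).$$
Since $[\alpha]\ge\sum_i\alpha_i$, it follows that $M^m$ lies in the Hörmander class $S^m_{\rho,0}$ for $m\ge0$, and in $S^{\rho m}_{\rho,0}$ for $m<0$.

The last hypothesis is the existence of asymptotic sums. Let $a_k\in M^{m-k}$ for $k\ge0$. The functions $\theta_R=1-\chi\circ\delta_{1/R}$, $R\ge1$, are bounded in $M^0$ and vanish for $|\xi|\le cR$. Hence $\theta_Ra_k\to0$ in $M^{m-k+1}$ as $R\to\infty$. Choose $R_k$ so that the $M^{m-k+1}$ seminorms of $\theta_{R_k}a_k$ with $[\alpha]\le k$ are at most $2^{-k}$. Then $\sum_{k>N}\theta_{R_k}a_k$ converges in $M^{m-N}$ for every $N\ge0$. Each $(1-\theta_{R_k})a_k$ has compact support, so $a=\sum_k\theta_{R_k}a_k$ satisfies
$$a-\sum_{k<N}a_k\in M^{m-N}\qquad\text{for every }N\ge0.$$

The passage to the calculus in [CG, §5] thus goes through without the results of §§3–4 of that paper.
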